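\documentclass{article}
\usepackage[paper=a4paper,left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\clamp}{\operatorname{clamp}}

\title{A rearrangement proof of the exact region between\\ Chatterjee's and Spearman's rank correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ansari and Rockel determined which pairs of values Chatterjee's \(\xi\) and Spearman's \(\rho\) can take together. We give a simpler proof of their full theorem, including the closed form of the boundary, the uniqueness of the extremal copulas and the convexity of the region. If the response rank \(V\) is generated from the predictor rank \(U\) and an independent uniform noise variable \(Z\), then \(\rho\) is the correlation of \(V\) with \(U\), and \(1-\xi\) is the correlation of \(V\) with \(Z\). Hence \(b\rho-\xi\) is largest exactly when \(V\) is the rank of \(bU+Z\). The extremal diagonal band copulas thus come from a linear model with uniform noise. Exchanging predictor and noise reveals a symmetry of the boundary, and a single elementary integral then gives both of its coordinates.
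\end{abstract}

\section{Introduction and main results}\label{sec1}

Spearman's rho and Chatterjee's xi are rank correlations with different purposes: the first measures monotone association, the second functional dependence. For continuous marginals, both are determined by the copula. If \((U,V)\) is distributed according to the copula \(C\), then
\begin{equation}\label{eq:rho}
 \rho(C)=12\Cov(U,V)=12\int_0^1\!\!\int_0^1 C(u,v)\de u\de v-3;
\end{equation}
see \cite[Section~5.1]{Nelsen}. The coefficient of Chatterjee \cite{Chatterjee}, introduced for copulas by Dette, Siburg and Stoimenov \cite{DSS}, is
\begin{equation}\label{eq:xi}
 \xi(C)=6\int_0^1\!\!\int_0^1\bigl(\partial_1C(t,v)\bigr)^2\de t\de v-2.
\end{equation}

Ansari and Rockel \cite{AR} found the exact range of the pair \((\xi,\rho)\) over the set \(\mathcal C\) of bivariate copulas. To state their result, put \(M_0:=0\), \(M_1:=1\), and
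\begin{equation}\label{eq:M}
\begin{aligned}
 M_x&:=b_x-\frac{3b_x^2}{10},
 & b_x&:=\frac{\sqrt{6x}}{2\cos\bigl(\frac13\arccos\bigl(-\frac{3\sqrt{6x}}{5}\bigr)\bigr)}
 &&\text{for } 0<x\le\tfrac3{10},\\
 M_x&:=1-\frac1{2b_x^2}+\frac1{5b_x^3},
 & b_x&:=\frac{5+\sqrt{5(6x-1)}}{10(1-x)}
 &&\text{for } \tfrac3{10}<x<1.
\end{aligned}
\end{equation}
Throughout, \(U\) and \(Z\) are independent uniform random variables with values in \((0,1)\). For \(b\neq0\), we define
\begin{equation}\label{eq:Cb}
 C_b:=\text{the copula of }(U,\;bU+Z).
\end{equation}
Proposition~\ref{prop:form} shows that these are the diagonal band copulas given by a piecewise formula in \cite{AR}.

\begin{theorem}[Exact \(\xi\)-\(\rho\)-region; {\cite[Theorem~1]{AR}}]\label{thm:region}
The set \(\mathcal R:=\{(\xi(C),\rho(C)):C\in\mathcal C\}\) is convex and satisfies
\begin{equation}\label{eq:region}
 \mathcal R=\bigl\{(x,y): 0\le x\le1,\ |y|\le M_x\bigr\}.
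\end{equation}
For \(0<x<1\), the boundary point \((x,M_x)\) is attained by \(C_{b_x}\) and by no other copula, and \((x,-M_x)\) is attained by \(C_{-b_x}\) and by no other copula.
\end{theorem}

Our contribution is a new proof of this theorem. Any copula \(C\) can be simulated as \((U,V)\), where \(V\) is the conditional \(Z\)-quantile given \(U\). In this coupling,
\[
 b\,\rho(C)+1-\xi(C)=12\Cov(bU+Z,\;V).
\]
The law of \(V\) is fixed, so the right-hand side is largest when \(V\) is an increasing function of \(bU+Z\). This observation produces the extremal copulas and proves both their optimality and their uniqueness. The proof also yields the following two statements. The first is \cite[Corollary~1]{AR}, and the second reflects the exchangeability of \(U\) and \(Z\).

\begin{corollary}[Maximal gap and symmetry]\label{cor}
Every copula satisfies \(\rho(C)-\xi(C)\le 0.4\), with equality only for \(C_1\). Moreover, \(M_{1-M_x}=1-x\) for all \(x\in[0,1]\).
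\end{corollary}

Ansari and Rockel also prove an inequality for stochastically increasing (SI) and stochastically decreasing (SD) copulas, that is, for copulas whose sections \(C(\cdot,v)\) are all concave or all convex, respectively. For completeness, we include a brief proof of this result, without claiming novelty for it. Let \(\Pi\), \(M\) and \(W\) denote the independence, comonotonicity and countermonotonicity copulas.

\begin{theorem}[{\cite[Theorem~2]{AR}}]\label{thm:SI}
Every SI or SD copula satisfies \(\xi(C)\le|\rho(C)|\). Among these copulas, equality holds precisely for \(\Pi\), \(M\) and \(W\).
\end{theorem}

\begin{remark}[Earlier proofs and sources]\label{rem}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The original proof of Theorem~\ref{thm:region} treats \(\partial_1C\) as the unknown of a constrained problem in \(L^2\). It verifies Karush--Kuhn--Tucker conditions and a second-order sufficient condition, and it checks case by case that \(C_b\) is a copula. The values \(\xi(C_b)\) and \(\rho(C_b)\) are assembled from twelve piecewise integrals. Rearranged copulas and a continuity argument give the interior of the region.

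\item The closest and shortest earlier argument known to us is due to Siburg \cite[Theorem~4.4]{Siburg}. He proves the supporting-line inequality of Theorem~\ref{thm:opt} below for rearranged copulas, and for a whole class of functionals in place of \(\rho\), by maximising a concave quadratic pointwise. That step is brief, but it needs an implicitly defined multiplier for each level \(v\), whose existence and monotonicity have to be checked. A separate continuity argument shows that all values of \(\xi\) are reached. The boundary is then described through the extremal copulas, and for its closed form \cite[Remark~3.3]{Siburg} refers to \cite{AR}.

In our proof, the probability integral transform enforces the marginal constraint, so these multipliers and checks disappear. Rearranged copulas are not needed. The closed form follows from the one integral \eqref{eq:integral}, which never involves the piecewise formula for \(C_b\).

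\item The tools are known. The coupling is the inverse of Rosenblatt's transformation \cite{Rosenblatt}. The formula for \(\xi\) in Lemma~\ref{lem:cov} is equivalent to the conditional quantile representation in \cite[Proposition~4.2]{Siburg}. Through the covariance formula for Gini's mean difference \cite{LY}, it is also equivalent to the representation of \(\xi\) by conditionally independent copies used in \cite{Limbach}. Lemma~\ref{lem:HL} is a case of the Hardy--Littlewood rearrangement inequality \cite[Chapter~X]{HLP}. Lemma~\ref{lem:glue} uses the gluing construction of \cite{SS} in place of the shuffle in \cite{AR}.

What we have not seen elsewhere is the reduction of the problem to a single covariance, the identification \eqref{eq:Cb} of the extremal copulas, and the duality \(\xi(C_b)=1-\rho(C_{1/b})\).
\end{enumerate}
\end{remark}

Following \cite{AR}, exact regions have been studied for \(\xi\) paired with Spearman's footrule \cite{RockelFootrule}, Blest's coefficient \cite{RockelBlest} and Blomqvist's beta \cite{OR}. Strengthenings of Theorem~\ref{thm:SI} are given in \cite{RockelKendall} and \cite[Corollary~3.2]{Siburg}. Our proofs use none of these results.

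Section~\ref{sec2} states three lemmas, and Section~\ref{sec3} turns the search for the boundary into a linear problem. Section~\ref{sec4} gives the formulas for \(C_b\) and its rank correlations. All of these statements are proved in Section~\ref{sec5}, which ends with Theorem~\ref{thm:region} and Corollary~\ref{cor}. Section~\ref{sec6} proves Theorem~\ref{thm:SI}.

\section{Basic concepts}\label{sec2}

For a copula \(C\), let \(v\mapsto h_v(t)\) be a regular conditional distribution function of the second coordinate, given that the first equals \(t\). Then \(C(u,v)=\int_0^uh_v(t)\de t\), so \(h_v=\partial_1C(\cdot,v)\) almost everywhere and \(\int_0^1h_v(t)\de t=v\). The bounds \(v^2\le\int_0^1h_v(t)^2\de t\le v\) give \(0\le\xi(C)\le1\). Applying Fubini's theorem to \eqref{eq:rho} gives
\begin{equation}\label{eq:rhoh}
 \rho(C)=6\int_0^1\!\!\int_0^1(1-2t)\,h_v(t)\de t\de v.
\end{equation}
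Let \(Q(t,z):=\min\{v\in[0,1]:h_v(t)\ge z\}\) be the conditional quantile function, and put \(V_C:=Q(U,Z)\). This random variable is characterised by
\begin{equation}\label{eq:VC}
 \{V_C\le v\}=\{Z\le h_v(U)\},\qquad v\in[0,1].
\end{equation}
The first lemma holds for any choice of the version \(h\).

\begin{lemma}[Both coefficients as covariances]\label{lem:cov}
The pair \((U,V_C)\) has distribution function \(C\), and
\[
 \rho(C)=12\Cov(U,V_C),\qquad 1-\xi(C)=12\Cov(Z,V_C).
\]
\end{lemma}

The second lemma says that, among all uniform variables, the rank of \(S\) has the largest covariance with \(S\).

\begin{lemma}[Rearrangement inequality]\label{lem:HL}
Let \(S\) take values in \([0,c]\), and suppose that its distribution function \(F\) is an increasing bijection from \([0,c]\) onto \([0,1]\). If \(V\) is uniform on \([0,1]\), then \(\Cov(S,V)\le\Cov(S,F(S))\), with equality if and only if \(V=F(S)\) almost surely.
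\end{lemma}

The third lemma provides the negative values of \(\rho\) and the interior of the region. We write \(C^-(u,v):=v-C(1-u,v)\) for the copula obtained by reflecting the first coordinate, so that \((C^-)^-=C\).

\begin{lemma}[Scaling \(\rho\) at fixed \(\xi\)]\label{lem:glue}
For \(C\in\mathcal C\) and \(p\in[0,1]\), there is a copula \(D_p\) with \(\xi(D_p)=\xi(C)\) and \(\rho(D_p)=(2p-1)\rho(C)\). One can take \(D_0=C^-\).
\end{lemma}

\section{A linear optimisation problem}\label{sec3}

Fix \(b>0\) and put \(S_b:=bU+Z\). By Lemma~\ref{lem:cov}, every copula satisfies
\begin{equation}\label{eq:key}
 b\,\rho(C)+1-\xi(C)=12\Cov(S_b,V_C).
\end{equation}
The left-hand side is quadratic in \(C\), whereas the right-hand side is linear in \(V_C\). We therefore maximise \(\Cov(S_b,V)\) over all uniform random variables \(V\).

The distribution function \(F_b\) of \(S_b\) is an increasing bijection from \([0,1+b]\) onto \([0,1]\). By Lemma~\ref{lem:HL}, the maximiser is
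\[
 V_b:=F_b(S_b),
\]
and \((U,V_b)\) has distribution function \(C_b\) by the definition \eqref{eq:Cb}. Write \(s_v:=F_b^{-1}(v)/b\) and \(\clamp(y):=(y\vee0)\wedge1\). Since \(0<Z<1\), we have
\begin{equation}\label{eq:Vb}
 \{V_b\le v\}=\{bU+Z\le bs_v\}=\bigl\{Z\le\clamp\bigl(b(s_v-U)\bigr)\bigr\}.
\end{equation}
Hence \(h_v(t)=\clamp(b(s_v-t))\) is a conditional distribution function of \(C_b\), and comparison with \eqref{eq:VC} shows that \(V_b=V_{C_b}\). So the maximiser is itself of the form \(V_C\), which leads to the following result.

\begin{theorem}[Supporting lines]\label{thm:opt}
For every \(b>0\) and every \(C\in\mathcal C\),
\begin{equation}\label{eq:support}
 b\,\rho(C)-\xi(C)\le b\,\rho(C_b)-\xi(C_b),
\end{equation}
with equality if and only if \(C=C_b\).
\end{theorem}

Replacing \(U\) by \(1-U\) in \eqref{eq:Cb} shows that \(C_{-b}=C_b^-\). It is therefore enough to study positive parameters.

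\section{Properties of the diagonal band copula family}\label{sec4}

The first proposition, together with \(C_{-b}=C_b^-\), identifies \eqref{eq:Cb} with the family defined in \cite[Section~3]{AR}. It serves no other purpose in the proof.

\begin{proposition}[Explicit form]\label{prop:form}
Let \(b>0\), \(m:=\frac b2\wedge\frac1{2b}\) and \(a_v:=s_v-\frac1b\). Then
\[
 s_v=\begin{cases}
 \sqrt{2v/b}, & v\le m,\\
 v+\frac1{2b}, & m<v\le1-m,\ b>1,\\
 \frac vb+\frac12, & m<v\le1-m,\ b<1,\\
 1+\frac1b-\sqrt{2(1-v)/b}, & v>1-m,
 \end{cases}
\]
and
\[
 C_b(u,v)=\begin{cases}
 u-\frac b2(u-a_v)^2+\frac b2(a_v\wedge0)^2, & a_v<u\le s_v,\\
 u\wedge v, & \text{otherwise}.
 \end{cases}
\]
\end{proposition}

The second proposition explains the two cases in \eqref{eq:M}: they are mirror images of each other under \(b\mapsto1/b\).

\begin{proposition}[Rank correlations]\label{prop:values}
For \(b>0\), we have \(\xi(C_b)=1-\rho(C_{1/b})\), and
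\[
 \rho(C_b)=\begin{cases} b-\frac{3b^2}{10}, & b\le1,\\[1ex] 1-\frac1{2b^2}+\frac1{5b^3}, & b\ge1,\end{cases}
 \qquad
 \xi(C_b)=\begin{cases} \frac{b^2}2-\frac{b^3}5, & b\le1,\\[1ex] 1-\frac1b+\frac3{10b^2}, & b\ge1.\end{cases}
\]
The map \(b\mapsto\xi(C_b)\) is an increasing bijection from \((0,\infty)\) onto \((0,1)\) with inverse \(x\mapsto b_x\). In particular, \(\xi(C_{b_x})=x\) and \(\rho(C_{b_x})=M_x\) for \(0<x<1\).
\end{proposition}

\section{Proof of Theorem~\ref{thm:region}}\label{sec5}

\subsection{Proofs of Lemmas \ref{lem:cov}--\ref{lem:glue}}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
By \eqref{eq:VC}, \(P(U\le u,V_C\le v)=\int_0^uh_v(t)\de t=C(u,v)\). The formula for \(\rho\) is then \eqref{eq:rho}. Using \eqref{eq:VC} again,
\[
 \tfrac14-\Cov(Z,V_C)=\E[Z(1-V_C)]=\int_0^1\E\bigl[Z\,\1_{\{Z\le h_v(U)\}}\bigr]\de v
 =\frac12\int_0^1\E\bigl[h_v(U)^2\bigr]\de v=\frac{\xi(C)+2}{12}.\qedhere
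\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:HL}]
The function \(\Phi(v):=\int_0^vF^{-1}(w)\de w\) is strictly convex and has slope \(S\) at the point \(F(S)\). Hence
\[
 S\,\bigl(V-F(S)\bigr)\le\Phi(V)-\Phi(F(S)),
\]
with equality exactly where \(V=F(S)\). Both \(V\) and \(F(S)\) are uniform. The right-hand side therefore has mean zero, and the left-hand side has mean \(\Cov(S,V)-\Cov(S,F(S))\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Define the tent map \(T\) on \((0,1)\) by \(T(t)=t/p\) for \(t\le p\) and \(T(t)=(1-t)/(1-p)\) for \(t>p\). For bounded measurable \(f\) and \(g\), substitution on the two branches gives
\begin{equation}\label{eq:tent}
 \int_0^1f(t)\,g(T(t))\de t=\int_0^1\bigl[p\,f(pt)+(1-p)\,f(1-(1-p)t)\bigr]\,g(t)\de t.
\end{equation}
The case \(f=1\) shows that \(T(U)\) is uniform. Hence the distribution function \(D_p\) of \((U,Q(T(U),Z))\) is a copula. Its conditional distribution function is \(h_v(T(t))\), so \(\xi(D_p)=\xi(C)\) and \(D_0=C^-\). For \(f(t)=1-2t\), the bracket in \eqref{eq:tent} equals \((2p-1)(1-2t)\). Thus \eqref{eq:rhoh} gives \(\rho(D_p)=(2p-1)\rho(C)\).
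\end{proof}

\subsection{Proofs of Propositions \ref{prop:form} and \ref{prop:values}}

\begin{proof}[Proof of Proposition~\ref{prop:form}]
The number \(F_b(bs)\) is the area of the part of the unit square below the line \(z=b(s-u)\). As \(s\) runs through \([0,1+1/b]\), this part is a triangle, then a trapezoid, and finally the complement of a triangle. The triangle has area \(bs^2/2\), which reaches \(m\) at \(s=1\wedge\frac1b\). The trapezoid has area \(s-\frac1{2b}\) if \(b>1\) and \(b(s-\frac12)\) if \(b<1\). The last area is \(1-\frac b2(1+\frac1b-s)^2\), which starts from \(1-m\). Solving \(F_b(bs)=v\) gives \(s_v\).

By \eqref{eq:Vb}, \(C_b(u,v)=\int_0^u\clamp(1-b(t-a_v))\de t\). For \(a_v<u\le s_v\), this is \(u-b\int_{a_v\vee0}^u(t-a_v)\de t\), as claimed. It equals \(u\) for \(u\le a_v\), and \(C_b(1,v)=v\) for \(u>s_v\). In both cases the value is \(u\wedge v\), since no copula exceeds \(u\wedge v\).
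\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:values}]
Since \(V_b\) is also the rank of \(b^{-1}Z+U\), the pair \((Z,V_b)\) has distribution function \(C_{1/b}\). Lemma~\ref{lem:cov} thus gives
\[
 1-\xi(C_b)=12\Cov(Z,V_b)=\rho(C_{1/b}),
\]
and only \(\rho(C_b)\) has to be computed.

Let \((U',Z')\) be an independent copy of \((U,Z)\). The differences \(A:=U-U'\) and \(B:=Z'-Z\) are independent, each with density \(1-|t|\) on \([-1,1]\). We have \(V_b=P(B<bA\mid U,Z)\), so
\[
 \Cov(U,V_b)=\E\bigl[(U-\tfrac12)\1_{\{B<bA\}}\bigr]=\E\bigl[(U'-\tfrac12)\1_{\{B>bA\}}\bigr]=-\E\bigl[(U'-\tfrac12)\1_{\{B<bA\}}\bigr],
\]
where the second step exchanges the two copies. Averaging the first and last expectations gives \(\rho(C_b)=6\,\E[A\1_{\{B<bA\}}]\). Grouping the values \(A=\pm t\), we obtain
\begin{equation}\label{eq:integral}
 \rho(C_b)=6\int_0^1t(1-t)\,P(|B|<bt)\de t=1-6\int_0^{1\wedge1/b}t(1-t)(1-bt)^2\de t.
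\end{equation}
This is \(b-\frac{3b^2}{10}\) for \(b\le1\). For \(b\ge1\), the substitution \(w=bt\) gives \(1-\frac1{2b^2}+\frac1{5b^3}\). The formula for \(\xi(C_b)\) follows by the duality above. By \eqref{eq:integral}, \(\rho(C_b)\) increases continuously and strictly from \(0\) to \(1\) as \(b\) runs through \((0,\infty)\). Hence so does \(\xi(C_b)\), and \(\xi(C_1)=\frac3{10}\).

It remains to check that \(x=\xi(C_b)\) implies \(b=b_x\). If \(b>1\), then \(5(6x-1)=(5-3/b)^2\) and \(10(1-x)=(10-3/b)/b\), which gives \(b_x=b\). If \(b\le1\), put \(c:=\sqrt{6x}/(2b)\). Then \(c^2=\frac34-\frac{3b}{10}\), so \(c=\cos\theta\) for some \(\theta\in(0,\pi/3)\), and
\[
 \cos3\theta=c\,(4c^2-3)=-\tfrac65bc=-\tfrac35\sqrt{6x}.
\]
As \(3\theta\in(0,\pi)\), we conclude that \(b=\sqrt{6x}/(2\cos\theta)=b_x\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}}

\begin{proof}
By \eqref{eq:key}, Lemma~\ref{lem:HL} and \(V_b=V_{C_b}\),
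\[
 b\,\rho(C)+1-\xi(C)=12\Cov(S_b,V_C)\le12\Cov(S_b,V_b)=b\,\rho(C_b)+1-\xi(C_b).
\]
Equality forces \(V_C=V_b\) almost surely, and hence \(C=C_b\). The converse is trivial.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:region}}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Let \(\mathcal R'\) be the right-hand side of \eqref{eq:region}, and define
\[
 \mathcal H:=\bigl\{(x,y)\in[0,1]\times[-1,1]:\ b|y|-x\le b\,\rho(C_b)-\xi(C_b)\ \text{for all }b>0\bigr\}.
\]
This set is an intersection of half-planes and is therefore convex. We show that \(\mathcal R\subseteq\mathcal H\subseteq\mathcal R'\subseteq\mathcal R\).

The first inclusion is Theorem~\ref{thm:opt}, applied to \(C\) and to \(C^-\). For the second, let \((x,y)\in\mathcal H\). If \(0<x<1\), the choice \(b=b_x\) gives \(|y|\le M_x\) by Proposition~\ref{prop:values}. If \(x=0\), then \(|y|\le\rho(C_b)\to0\) as \(b\downarrow0\). If \(x=1\), then \(|y|\le1=M_1\). For the third inclusion, the point \((x,M_x)\) is attained by \(\Pi\) for \(x=0\), by \(C_{b_x}\) for \(0<x<1\), and by \(M\) for \(x=1\). Lemma~\ref{lem:glue} then gives the whole segment \(\{x\}\times[-M_x,M_x]\).

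Finally, let \(0<x<1\). A copula \(C\) attaining \((x,M_x)\) gives equality in \eqref{eq:support} for \(b=b_x\), so \(C=C_{b_x}\). By Lemma~\ref{lem:glue}, \(C\) attains \((x,-M_x)\) if and only if \(C^-\) attains \((x,M_x)\), that is, if and only if \(C=C_{b_x}^-=C_{-b_x}\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement is Theorem~\ref{thm:opt} for \(b=1\), since \(\rho(C_1)=0.7\) and \(\xi(C_1)=0.3\). The second is clear for \(x\in\{0,1\}\). For \(x=\xi(C_b)\), Proposition~\ref{prop:values} gives \(1-M_x=\xi(C_{1/b})\), and hence \(M_{1-M_x}=\rho(C_{1/b})=1-x\).
\end{proof}

\section{Proof of Theorem~\ref{thm:SI}}\label{sec6}

The argument compares the variance of \(h_v(U)\) with its Gini mean difference. These representations of \(\xi\) and \(\rho\), and the continuity argument for the equality case, appear in \cite[Theorem~3.1 and Corollary~3.2]{Siburg}.

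\begin{proof}
Let \(C\) be SI. For each \(v\), the function \(h_v\) is non-increasing outside a null set. Thus \(\Delta_v(s,t):=h_v(s)-h_v(t)\) lies in \([0,1]\) for almost all \(s<t\). Expanding gives
\[
 \iint_{s<t}\Delta_v\de s\de t=\int_0^1(1-2t)h_v(t)\de t,\qquad
 \iint_{s<t}\Delta_v^2\de s\de t=\int_0^1h_v(t)^2\de t-v^2.
\]
Therefore, by \eqref{eq:xi} and \eqref{eq:rhoh},
\[
 \rho(C)-\xi(C)=6\int_0^1\iint_{s<t}\Delta_v(1-\Delta_v)\de s\de t\de v\ge0.
\]
Equality holds for \(\Pi\) and \(M\). Conversely, suppose that equality holds. Then, for almost every \(v\), any two points in the support of the law of \(h_v(U)\) are at distance \(0\) or \(1\). This support is thus a single point or \(\{0,1\}\). As \(h_v\) is non-increasing with integral \(v\), we have \(h_v=v\) almost everywhere or \(h_v=\1_{[0,v]}\) almost everywhere. Consequently, the sets
\[
 \{v\in(0,1):C(\cdot,v)=\Pi(\cdot,v)\}\quad\text{and}\quad\{v\in(0,1):C(\cdot,v)=M(\cdot,v)\}
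\]
have a dense union. They are disjoint and closed in \((0,1)\), so by connectedness one of them is all of \((0,1)\). Hence \(C\in\{\Pi,M\}\).

If \(C\) is SD, then \(C^-\) is SI. The claim follows from Lemma~\ref{lem:glue}, because \(\Pi^-=\Pi\) and \(M^-=W\).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ansari and M.~Rockel. The exact region and an inequality between Chatterjee's and Spearman's rank correlations. arXiv:2506.15897, 2025.

\bibitem{Chatterjee} S.~Chatterjee. A new coefficient of correlation. \emph{J. Amer. Statist. Assoc.} 116:2009--2022, 2021.

\bibitem{DSS} H.~Dette, K.~F. Siburg and P.~A. Stoimenov. A copula-based non-parametric measure of regression dependence. \emph{Scand. J. Stat.} 40:21--41, 2013.

\bibitem{HLP} G.~H. Hardy, J.~E. Littlewood and G.~P\'olya. \emph{Inequalities}. 2nd ed., Cambridge University Press, 1952.

\bibitem{LY} R.~I. Lerman and S.~Yitzhaki. A note on the calculation and interpretation of the Gini index. \emph{Econom. Lett.} 15:363--368, 1984.

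\bibitem{Limbach} C.~Limbach. Dependence functions based on Chatterjee's rank correlation. arXiv:2605.13522, 2026.

\bibitem{Nelsen} R.~B. Nelsen. \emph{An Introduction to Copulas}. 2nd ed., Springer, 2006.

\bibitem{OR} J.~I. Orenday Lares and M.~Rockel. The exact region between Chatterjee's \(\xi\) and Blomqvist's \(\beta\). arXiv:2606.30033, 2026.

\bibitem{RockelFootrule} M.~Rockel. On the exact region between Chatterjee's rank correlation and Spearman's footrule. arXiv:2509.07232, 2025.

\bibitem{RockelBlest} M.~Rockel. The exact region between Chatterjee's and Blest's rank correlations. arXiv:2603.09768, 2026.

\bibitem{RockelKendall} M.~Rockel. Kendall and Spearman bounds for Chatterjee's rank correlation under positive dependence. arXiv:2606.22074, 2026.

\bibitem{Rosenblatt} M.~Rosenblatt. Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} 23:470--472, 1952.

\bibitem{Siburg} K.~F. Siburg. Dependence measures as spectral risk measures. arXiv:2611.20028, 2026.

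\bibitem{SS} K.~F. Siburg and P.~A. Stoimenov. Gluing copulas. \emph{Comm. Statist. Theory Methods} 37:3124--3134, 2008.

\end{thebibliography}

\end{document}
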